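# A short proof of the Muramatsu–Miyake theorems on multiple access codes from hash functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muramatsu and Miyake proved that minimum-divergence coset codes built from any ensembles with the hash property, such as sparse matrices, achieve the capacity region of a discrete memoryless multiple access channel. We give a short, self-contained proof for the same encoders, decoder and ensembles, under a weaker rate condition. A change of measure costing only a constant factor replaces the encoders by a source independent of the hash functions. A likelihood-ratio bound and a union bound then finish the proof. One argument covers both the private-message and the common-message theorem.

## 1. Known results and what is new

The capacity region of the multiple access channel is due to Ahlswede [9] and Liao [10]. Slepian and Wolf [11] and Han [12] treated common messages. Muramatsu and Miyake [1] showed that a specific deterministic construction achieves these regions, assuming only a bound on the pairwise collision probabilities of the underlying functions. Their main result is Theorem 1 of [1], for private messages. Their Theorem 3 is its analogue for superposition coding. The proofs use four lemmas on hashing imported from [2, 3] and eight lemmas on types.

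Later work reaches these regions with other codes:

- The papers [4, 5] treat much more general channels. They use stochastic encoders and decoders, analysed by multi-domain balanced-coloring and collision-resistance lemmas.
- Yassaee, Aref and Gohari [6] reduce channel coding to Slepian–Wolf coding by showing that two experiments are close in total variation. They use fully random binning and stochastic encoders.
- The papers [7, 8] analyse random nested coset codes. In [7], joint typicality of the codewords requires a special Markov lemma.

None of these results is about the code of [1]. For that code I know of no proof other than the original.

**What is new.** Theorem A below implies Theorem 1, Corollary 2 and Theorem 3 of [1], and needs a smaller rate margin. The main contribution is its proof. The difficulty is that the codewords depend on the hash functions. We remove this dependence once, for the whole experiment, before any typicality argument. This has the following effects.

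| In [1] | Here |
|---|---|
| A product-ensemble lemma and a saturation lemma | One second moment (Step 1) |
| An auxiliary sequence $\kappa(n)$ tuned to the ensembles | A constant $L$ (Step 2) |
| Three further typicality events, an analysis of empirical multi-information, and a count of low-entropy tuples | One likelihood-ratio bound (Step 3) |
| The multi-domain collision-resistance lemma | A union bound, after discarding heavy collisions user by user (Step 4) |
| A second full proof for superposition coding | The same proof |

The only outside facts used are the chain rule and nonnegativity of divergence, and the inequalities of Chebyshev and Pinsker.

**Credit.** Truncating the encoder's list, and showing that the truncated list meets most bins, come from [1, 2]. The observation that a codeword determines its bin is also in [1], where it is used inside individual error terms. Comparison with a source coding experiment is the idea of [6]. We replace closeness in total variation by a bounded likelihood ratio, as in Le Cam's contiguity. The final union bound follows Cover's binning argument [13].

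## 2. The code and the theorem

Alphabets are finite, logarithms are binary, and bold letters are words of length $n$.

**Hash property.** For a random function $A$ from words to a finite set $\mathcal C$, put $p_A(\mathbf x,\mathbf x')=\Pr(A\mathbf x=A\mathbf x')$. Given $\alpha$, call $\mathbf x'\ne\mathbf x$ *$A$-heavy for $\mathbf x$* if $p_A(\mathbf x,\mathbf x')>\alpha/|\mathcal C|$. A sequence of random functions, one for each $n$, has the *hash property* if there are $\alpha=\alpha_n\to1$ and $\beta=\beta_n\to0$ such that
$$
\sum_{\mathbf x'\ A\text{-heavy for }\mathbf x}p_A(\mathbf x,\mathbf x')\le\beta\qquad\text{for every }\mathbf x. \tag{1}
$$
This is Definition 1 of [1], with $\mathcal C=\operatorname{Im}\mathcal A$. Increasing $\alpha$ or $\beta$ preserves (1), so we use the same $\alpha,\beta$ for all ensembles.

**Distribution.** Let $X=(X_1,\dots,X_k)$ take values in $\mathcal X=\prod_j\mathcal X_j$, and let $W(y|x)$ be a memoryless channel. Each $X_j$ has one *parent* $V_j\in\{U,X_1,\dots,X_{j-1}\}$, and $(U,X,Y)$ has law
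$$
\mu(u,x,y)=\mu(u)\,\prod_{j=1}^k\mu(x_j|v_j)\;W(y|x).
$$
For private messages, every parent is the time-sharing variable $U$. Other parents are needed only for superposition coding.

Write $\nu_{\mathbf z}$ for the empirical distribution of a word or tuple of words. Write
$$
d(\mathbf z)=D(\nu_{\mathbf z}\|\mu_Z),\qquad d(\mathbf z|\mathbf v)=D(\nu_{\mathbf z|\mathbf v}\|\mu_{Z|V}\,|\,\nu_{\mathbf v})
$$
for its divergence from the corresponding marginal or conditional law of $\mu$.

**The code of [1].** Fix a word $\mathbf u$. For each $j$, fix functions $A_j:\mathcal X_j^n\to\mathcal C_j$ and $B_j:\mathcal X_j^n\to\mathcal M_j$, and an element $a_j\in\mathcal C_j$. (Our $B_j$ is $A_j'$ in [1].) The messages $m_j\in\mathcal M_j$ are independent and uniform.

- *Encoder $j$*, given its parent word $\mathbf v_j$, chooses $\mathbf x_j$ minimizing $d(\mathbf x_j|\mathbf v_j)$ in the *bin* $\{\mathbf x_j:A_j\mathbf x_j=a_j,\ B_j\mathbf x_j=m_j\}$. If the bin is empty, we count an error and let $\mathbf x_j$ be a fixed word.
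- *The decoder* chooses $\hat{\mathbf x}$ minimizing $d(\mathbf u,\hat{\mathbf x},\mathbf y)$ subject to $A_j\hat{\mathbf x}_j=a_j$ for all $j$. It outputs $(B_j\hat{\mathbf x}_j)_j$.

The decoder breaks ties arbitrarily. The encoders break ties by any order fixed before the hash functions are drawn. Thus, for each parent word $\mathbf v$, encoder $j$ has a *list* of all of $\mathcal X_j^n$ in nondecreasing order of $d(\cdot|\mathbf v)$, and it takes the first listed word in its bin. This convention is implicit in [1], and Section 5 shows that it cannot be dropped.

**Theorem A.** *Let the $A_j$ and $B_j$ have the hash property, with $|\mathcal C_j|=2^{n(r_j+o(1))}$ and $|\mathcal M_j|=2^{n(R_j+o(1))}$. Suppose that*
$$
\varepsilon_j:=H(X_j|V_j)-r_j-R_j>0\qquad\text{for all }j.
$$
*Put $s=\sum_j\varepsilon_j$, $\theta=\sqrt s$ and $\Delta=\theta\log(e|\mathcal X|/\theta)$. Suppose that, for every nonempty $J\subseteq\{1,\dots,k\}$,*
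$$
\sum_{j\in J}r_j>H_J+\Delta,\qquad\text{where } H_J:=H(X_J|U,X_{J^c},Y). \tag{2}
$$
*Take any words $\mathbf u=\mathbf u_n$ with $d(\mathbf u)\to0$. Draw all $A_j,B_j,a_j$ independently, with $a_j$ uniform. Then the average error probability $\bar P_e$ tends to $0$.*

*In particular, for every $\delta>0$ and all large $n$, some choice of $(A_j,B_j,a_j)_j$ has error probability below $\delta$.*

Suitable words $\mathbf u$ exist, by rounding $n\mu_U$ on its support. Also $0<s\le\log|\mathcal X|$, so $|\mathcal X|\ge2$ and $\theta\le|\mathcal X|$.

## 3. Proof

We use three elementary facts. The chain rule gives
$$
d(\mathbf z)\le d(\mathbf v,\mathbf z)=d(\mathbf v)+d(\mathbf z|\mathbf v). \tag{3}
$$
If $0\le f\le c$ on the support of $\mu$ and $D(\nu\|\mu)<\infty$, Pinsker's inequality [14, Lemma 11.6.1] gives
$$
|\mathbb E_\nu f-\mathbb E_\mu f|\le c\sqrt{D(\nu\|\mu)/2}. \tag{4}
$$
Finally,
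$$
\mu^n\big(\{\mathbf z:d(\mathbf z|\mathbf v)>t\}\,\big|\,\mathbf v\big)\le(n+1)^{|\mathcal V||\mathcal Z|}\,2^{-nt}. \tag{5}
$$
Indeed, a word of conditional type $\tau$ has $\mu^n(\mathbf z|\mathbf v)=2^{-nd(\mathbf z|\mathbf v)}\tau^n(\mathbf z|\mathbf v)$. So each of the at most $(n+1)^{|\mathcal V||\mathcal Z|}$ conditional types contributes at most $2^{-nt}$.

Fix a positive integer $L$ and put $N_j=|\mathcal C_j||\mathcal M_j|$. The *short list* $T_j(\mathbf v)$ consists of the first $LN_j$ words of encoder $j$'s list. It exists for large $n$ because $r_j+R_j<\log|\mathcal X_j|$. Below, $o(1)$ refers to $n\to\infty$ with $L$ fixed, and is uniform in the words involved.

### Step 1. The codewords come from the short lists

Condition on the parent word $\mathbf v_j$, which is independent of $(A_j,B_j,a_j,m_j)$. Let $K$ be the number of words of $T=T_j(\mathbf v_j)$ in encoder $j$'s bin. Since $(a_j,m_j)$ is uniform, $\mathbb EK=L$ and
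$$
\mathbb EK^2=\frac1{N_j}\sum_{\mathbf w,\mathbf w'\in T}p_{A_j}(\mathbf w,\mathbf w')\,p_{B_j}(\mathbf w,\mathbf w')\le L\,(1+2\beta+L\alpha^2).
$$
For the inequality, fix $\mathbf w$. The term $\mathbf w'=\mathbf w$ equals $1$. The words that are $A_j$-heavy or $B_j$-heavy for $\mathbf w$ contribute at most $2\beta$. Every other term is at most $\alpha^2/N_j$.

Chebyshev's inequality gives $\Pr(K=0)\le\alpha^2-1+(1+2\beta)/L$. Let $G$ be the event that every encoder's bin meets its short list. Then
$$
\Pr(G^c)\le k/L+o(1).
$$
On $G$, we have $\mathbf x_j\in T_j(\mathbf v_j)$ for every $j$.

### Step 2. Replace the encoders by an independent source

Define a second experiment $Q$. For $j=1,\dots,k$ in turn, draw $\mathbf x_j$ uniformly from $T_j(\mathbf v_j)$. Send $\mathbf x$ through the channel to get $\mathbf y$. Draw the hash functions $A=(A_j)_j$ and $B=(B_j)_j$ as before, independently of $(\mathbf x,\mathbf y)$.

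In the real experiment, on $G$, the codewords determine their bins. So for each tuple $\mathbf w$ in the support of $Q$,
$$
\Pr(G,\ \mathbf x=\mathbf w\mid A,B)\le\Pr(a_j=A_j\mathbf w_j,\ m_j=B_j\mathbf w_j\ \text{for all }j\mid A,B)=\prod_j\frac1{N_j}=L^kQ(\mathbf w).
$$
No other tuple occurs on $G$. The channel and the law of $(A,B)$ are the same in both experiments. Hence $\Pr(G\cap E)\le L^kQ(E)$ for every event $E$ determined by $(A,B,\mathbf x,\mathbf y)$.

Call $\mathbf x'\neq\mathbf x$ a *rival* if
$$
A_j\mathbf x_j'=A_j\mathbf x_j\ \text{ for all }j\qquad\text{and}\qquad d(\mathbf u,\mathbf x',\mathbf y)\le d(\mathbf u,\mathbf x,\mathbf y).
$$
On $G$, the decoder is correct unless there is a rival. Therefore
$$
\bar P_e\le k/L+o(1)+L^k\,Q(\text{there is a rival}). \tag{6}
$$
It remains to show that the last probability tends to zero.

### Step 3. Under $Q$, the joint divergence is at most $2s$ with high probability

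Put $\gamma=d(\mathbf u)+k/\sqrt n=o(1)$. Suppose that $d(\mathbf v_j)\le\gamma$, and let $S=\{\mathbf w:d(\mathbf w|\mathbf v_j)\le1/\sqrt n\}$. By (3), and by (4) with $f=-\log\mu(x_j|v_j)$, every $\mathbf w\in S$ satisfies
$$
\mu^n(\mathbf w|\mathbf v_j)=2^{-n(H(X_j|V_j)+o(1))}. \tag{7}
$$
By (5), $\mu^n(S|\mathbf v_j)\to1$. Hence $|S|=2^{n(H(X_j|V_j)+o(1))}$, which exceeds $LN_j$ for large $n$. As $S$ is an initial segment of the list, $T_j(\mathbf v_j)\subseteq S$.

By (3) and induction on $j$, every tuple in the support of $Q$ therefore has $d(\mathbf x_j)\le d(\mathbf u)+j/\sqrt n\le\gamma$, and (7) holds for each of its components. On that support,
$$
\frac{Q(\mathbf x,\mathbf y)}{\mu^n(\mathbf x,\mathbf y|\mathbf u)}=\prod_j\frac1{LN_j\,\mu^n(\mathbf x_j|\mathbf v_j)}=2^{n(s+o(1))}.
$$
Apply (5) to $(\mathbf x,\mathbf y)$ given $\mathbf u$, with $t=2s-d(\mathbf u)$. This yields
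$$
Q\big(d(\mathbf u,\mathbf x,\mathbf y)>2s\big)\le2^{n(s+o(1))}\,2^{-n(2s-o(1))}\to0. \tag{8}
$$

### Step 4. Rivals are unlikely

Fix $(\mathbf x,\mathbf y)$ with $d(\mathbf u,\mathbf x,\mathbf y)\le2s$. For nonempty $J$, a *$J$-candidate* is a tuple $\mathbf x'$ that differs from $\mathbf x$ in exactly the components $j\in J$ and has $d(\mathbf u,\mathbf x',\mathbf y)\le2s$. Every rival is a $J$-candidate for some $J$.

To count the $J$-candidates, put $Z=(U,X_{J^c},Y)$ and $\mathbf z=(\mathbf u,\mathbf x_{J^c},\mathbf y)$. Define weights
$$
q(x_J|z)=\max\{\mu(x_J|z),\ \theta/|\mathcal X|\},
$$
where $\mu(\cdot|z)$ is any distribution if $\mu(z)=0$. The function $-\log q$ takes values in $[0,\log(|\mathcal X|/\theta)]$, and its $\mu$-mean is at most $H_J$. By (4), each $J$-candidate has product weight
$$
q^n(\mathbf x_J'|\mathbf z)\ge2^{-n(H_J+\theta\log(|\mathcal X|/\theta))}.
$$
The total weight of all words $\mathbf x_J'$ is at most $(1+\theta)^n\le e^{n\theta}$. So there are at most $2^{n(H_J+\Delta)}$ $J$-candidates.

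Now draw the $A_j$, which under $Q$ are independent of each other and of $(\mathbf x,\mathbf y)$. By (1), the probability that some $\mathbf x_j$ collides under $A_j$ with a word that is $A_j$-heavy for it is at most $k\beta$. Outside this event, a rival must be a candidate with no heavy component. A fixed $J$-candidate with no heavy component collides with $\mathbf x$ in all components with probability at most $\prod_{j\in J}\alpha/|\mathcal C_j|$. By the union bound and (2),
$$
Q(\text{there is a rival}\mid\mathbf x,\mathbf y)\le k\beta+\sum_{J\ne\emptyset}2^{n(H_J+\Delta-\sum_{j\in J}r_j+o(1))}\to0,
$$
uniformly over such $(\mathbf x,\mathbf y)$.

Together with (6) and (8), this gives $\limsup_n\bar P_e\le k/L$. Since $L$ is arbitrary and the code does not depend on it, $\bar P_e\to0$. ∎

*Remark.* A total variation comparison with the i.i.d. source, as in [6], is not available for this code. By (7), a short list has exponentially small $\mu^n$-probability, yet by Step 1 it usually contains the codeword.

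## 4. The theorems of [1] are special cases

In [1] the $\varepsilon_j$ are positive parameters, and $r_j$ is defined as $H(X_j|V_j)-R_j-\varepsilon_j$. The rate margin used there, written out, is
$$
\varepsilon=2\theta\log\frac{|\mathcal X|^2|\mathcal U||\mathcal Y|}{2\theta}+\frac{|\mathcal X||\mathcal U||\mathcal Y|\log(n+1)}n .
$$
We check that the hypotheses of [1] are (2) with $\varepsilon$ in place of $\Delta$, and then that $\varepsilon>\Delta$.

**Private messages (Theorem 1 and Corollary 2).** Take $V_j=U$ for all $j$. The hypothesis is
$$
\sum_{j\in J}(R_j+\varepsilon_j)<I(X_J;Y|U,X_{J^c})-\varepsilon\qquad(J\neq\emptyset).
$$
The $X_j$ are independent given $U$, so the mutual information equals $\sum_{j\in J}H(X_j|U)-H_J$. The hypothesis thus says $\sum_{j\in J}r_j>H_J+\varepsilon$. Corollary 2 is the case of constant $U$.

**A common message (Theorem 3).** Take $U$ constant and three components, labelled $0,1,2$ as in [1], with $V_0=U$ and $V_1=V_2=X_0$. The channel ignores $X_0$. Both senders know $m_0$, so both can compute $\mathbf x_0$, and our code is the superposition code of [1].

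The seven hypotheses there read $\sum_{j\in J}(R_j+\varepsilon_j)<I_J-\varepsilon$. (The one for $J=\{2\}$ has $\varepsilon_1$ misprinted for $\varepsilon_2$.) With $\{i,i'\}=\{1,2\}$, the quantities $I_J$ are:

| $J$ | $I_J$ |
|---|---|
| $\{0\}$ | $I(X_0;X_1,X_2,Y)$ |
| $\{i\}$ | $I(X_i;Y\mid X_0,X_{i'})$ |
| $\{0,i\}$ | $I(X_0,X_i;X_{i'},Y)$ |
| $\{1,2\}$ | $I(X_1,X_2;Y\mid X_0)$ |
| $\{0,1,2\}$ | $I(X_1,X_2;Y)$ |

In each row, the factorization of $\mu$ gives $I_J=\sum_{j\in J}H(X_j|V_j)-H_J$. So the hypotheses again say $\sum_{j\in J}r_j>H_J+\varepsilon$.

**The margin.** Since $|\mathcal X|\ge2$ and $\theta\le|\mathcal X|$, we have $\varepsilon\ge0$. The hypothesis for the full set $J$ then forces $I(X;Y|U)>0$, so $|\mathcal Y|\ge2$. Hence
$$
\varepsilon\ge\theta\log\frac{|\mathcal X|^4}{\theta^2}\ge\theta\log\frac{4|\mathcal X|}{\theta}>\Delta .
$$

Theorem A therefore gives all three results over their full parameter range. The time-sharing, rate-splitting and common-message reductions in [1] use only the statements of these results, so they are unaffected.

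## 5. The convention on ties

This section concerns the reading of the statement and is not used in the proof.

The encoder in [1] is written as an $\arg\min$, with no rule for ties. The proof there selects a set of low-divergence words before drawing the hash functions. It then uses the fact that the encoder's output lies in this set whenever the bin meets it. Breaking ties by a fixed order is what justifies that step, and Theorem A allows every such order. With unrestricted tie-breaking, the statement would be false.

**Proposition B.** *There are a channel, rates and ensembles satisfying the hypotheses of [1, Theorem 1] such that the following holds for infinitely many $n$. For every realization of $(A,B,a)$, some choice of minimizers in the encoder has error probability at least $1-1/|\mathcal M|$.*

*Proof.* Let $k=1$ and let $U$ be constant. Let $X$ be uniform on $\{0,1\}^2$, and let $Y$ be its first bit. Take a small rational $R>0$, $\varepsilon_1=2R$ and $r=2-3R$. The rate hypothesis $3R<1-\varepsilon$ holds for large $n$. Take $n$ large and divisible by $4$, with $nR$ an integer, and put $|\mathcal M|=2^{nR}$ and $|\mathcal C|=2^{nr}$.

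The words with $d(\mathbf x)=0$ produce $2^{n-o(n)}$ channel outputs, each arising from $2^{n-o(n)}$ such words. From them we can form $2^{n(2-R)-o(n)}$ disjoint *blocks*, each consisting of $|\mathcal M|$ words with the same output. Arrange $n2^{n(2-2R)}$ of the blocks in an array with $n|\mathcal M|$ rows and with columns indexed by $\mathcal C$.

Let $B$ map each block of the array to $\mathcal M$ by an independent uniform bijection. To define $A$, choose a row uniformly, and for each $c$ send the whole block in that row and column $c$ to $c$. All other values of $A$ and $B$ are independent and uniform.

Then $B$ satisfies (1) with $(\alpha,\beta)=(1,0)$. Under $A$, two distinct words collide with probability at most $1/|\mathcal C|$ unless they share a block. In that case the probability is at most $1/(n|\mathcal M|)+1/|\mathcal C|$. So $A$ satisfies (1) with $\alpha=1$ and $\beta=1/n+|\mathcal M|/|\mathcal C|\to0$.

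For any $(A,B,a)$, the block in the chosen row and column $a$ contains a zero-divergence word from the bin of every message. If the encoder chooses these words, the channel output does not depend on the message. ∎

## References

1. J. Muramatsu and S. Miyake, *Construction of multiple access channel codes based on hash property*, arXiv:1210.6719.
2. J. Muramatsu and S. Miyake, *Hash property and coding theorems for sparse matrices and maximum-likelihood coding*, arXiv:0801.3878.
3. J. Muramatsu and S. Miyake, *Construction of Slepian–Wolf source code and broadcast channel code based on hash property*, arXiv:1006.5271.
4. J. Muramatsu and S. Miyake, *Multi-terminal codes using constrained-random-number generators*, arXiv:1801.02875.
5. J. Muramatsu, *Channel codes for relayless networks with general message access structure*, arXiv:2206.00792.
6. M. H. Yassaee, M. R. Aref and A. Gohari, *Achievability proof via output statistics of random binning*, arXiv:1203.0730.
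7. S. H. Lim, C. Feng, A. Pastore, B. Nazer and M. Gastpar, *A joint typicality approach to algebraic network information theory*, arXiv:1606.09548.
8. P. Sen and Y.-H. Kim, *Homologous codes for multiple access channels*, arXiv:1801.07695.
9. R. Ahlswede, *Multi-way communication channels*, Proc. 2nd Int. Symp. Information Theory, 1971.
10. H. Liao, *Multiple access channels*, Ph.D. thesis, University of Hawaii, 1972.
11. D. Slepian and J. K. Wolf, *A coding theorem for multiple access channels with correlated sources*, Bell Syst. Tech. J. 52 (1973).
12. T. S. Han, *The capacity region of general multiple-access channel with certain correlated sources*, Information and Control 40 (1979).
13. T. M. Cover, *A proof of the data compression theorem of Slepian and Wolf for ergodic sources*, IEEE Trans. Inform. Theory 21 (1975).
14. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
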